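# A short proof of the central limit theorem for entries of functions of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Rourke, Renfrew and Soshnikov proved that the entries of $f(M)$, where $M$ is a sample covariance matrix, have independent Gaussian fluctuations in the limit. We give a short proof that treats real and complex entries together. Its main step is the bound $\operatorname{Var}(e^{\mathrm itM})_{ij}\le Ct^2/N$, obtained under four moments from one application of Duhamel's formula. The proof uses no truncation, cumulant expansion, local law or bound on $\|M\|$. It also lowers the required Sobolev regularity from $s>3$ to $s>3/2$ and removes one of the two Lindeberg conditions.

## 1. The result

Let $A=A_N$ be an $N\times n$ matrix with independent entries, where $n/N\to c\in(0,\infty)$, and let $M=AA^*/N$. The laws of the entries may depend on their position and on $N$. Fix $m\ge1$ and assume the following.

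**(A)** $\mathbb EA_{ik}=0$, $\mathbb E|A_{ik}|^2=\sigma^2>0$ and $\mathbb E|A_{ik}|^4\le K$. Either all entries are real (we set $\beta=1$), or all satisfy $\mathbb EA_{ik}^2=0$ (we set $\beta=2$).

**(B)** For each $i\le m$, the limit $m_4(i)=\lim_N \frac1n\sum_k\mathbb E|A_{ik}|^4$ exists, and for every $\varepsilon>0$,
$$\frac1N\sum_{k=1}^n\mathbb E\,|A_{ik}|^4\mathbf 1_{\{|A_{ik}|>\varepsilon N^{1/4}\}}\to0 .$$

Let $\mu$ be the Marchenko–Pastur law. It has density $\sqrt{(u_+-x)(x-u_-)}/(2\pi\sigma^2x)$ between the points $u_\pm=\sigma^2(1\pm\sqrt c)^2$, and an atom of mass $(1-c)_+$ at $0$. Put
$$\omega^2(f)=\int f^2d\mu-\Big(\int f\,d\mu\Big)^2,\qquad \rho(f)=\int f(x)\frac{x-c\sigma^2}{\sqrt c\,\sigma^2}\,d\mu(x),$$
and $\kappa_4(i)=m_4(i)-(1+2/\beta)\sigma^4$.

Let $\mathcal W$ be the space of functions
$$f(x)=\int_{\mathbb R} e^{\mathrm itx}\hat f(t)\,dt\quad\text{with}\quad\|f\|_{\mathcal W}=\int_{\mathbb R}(1+|t|)|\hat f(t)|\,dt<\infty .$$
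The Sobolev space $\mathcal H_s$ is defined by $\int(1+2|t|)^{2s}|\hat f|^2dt<\infty$. By Cauchy–Schwarz, $\mathcal H_s\subset\mathcal W$ for every $s>3/2$.

**Theorem 1.** *Assume (A) and (B), and let $f\in\mathcal W$ be real. Then*
$$Z_N(f)=\sqrt N\,\big(f(M)_{ij}-\mathbb Ef(M)_{ij}\big)_{i,j\le m}$$
*converges in distribution to a Hermitian matrix $Z$ whose entries $Z_{ij}$, $i\le j$, are independent centred Gaussians with*
$$\mathbb EZ_{ii}^2=\frac2\beta\,\omega^2(f)+\frac{\kappa_4(i)}{\sigma^4}\rho^2(f),\qquad \mathbb E|Z_{ij}|^2=\omega^2(f)\quad(i<j).$$
*If $\beta=1$, then $Z$ is real. If $\beta=2$, each off-diagonal entry has i.i.d. real and imaginary parts.*

### Previous results

O'Rourke, Renfrew and Soshnikov [8, Theorems 1.6 and 1.7] proved this for $f\in\mathcal H_s$ with $s>3$. They also assumed that complex entries have independent real and imaginary parts, and that
$$N^{-2}\sum_{i,k}\mathbb E|A_{ik}|^4\mathbf 1_{\{|A_{ik}|>\varepsilon\sqrt N\}}\to0\quad\text{for all }\varepsilon>0. \tag{1}$$

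To my knowledge, theirs is the only earlier proof in that generality. It truncates the entries twice and uses tail bounds for $\|M\|$. It then estimates the mean and variance of resolvent entries near the real axis, by cumulant expansions and a stability analysis of the self-consistent equation. It also imports Shcherbina's variance bound for traces [11], and a Sobolev variance inequality and a limit theorem for quadratic forms from [9].

Two related results allow general vectors and population covariances, but do not contain the theorem of [8]. Bai, Miao and Pan [1] treat analytic $f$ and i.i.d. entries with the Gaussian fourth moment. Yang [12] treats $f$ with Hölder continuous derivative, for real entries with $8+\varepsilon$ moments and $c\ne1$.

For Wigner matrices, see [7, 9, 10]. In that setting Lytova and Pastur [7] bound the variance of a diagonal entry of the unitary group by $C(1+|t|)^6/N$, using six moments. Erdős and Schröder [6] reach functions of bounded variation, using all moments and the local semicircle law.

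### What is new

Theorem 1 contains both main theorems of [8]. It allows $s>3/2$, and it needs neither (1) nor independence of real and imaginary parts. The main contribution is the short proof, which rests on the following inequality. We write $\|F\|_2=(\mathbb E|F|^2)^{1/2}$.

**Theorem 2.** *Let $X$ be a $p\times q$ matrix, $p\ge2$, such that the entries of $\sqrt NX$ are independent and satisfy (A) with $\sigma=1$. For all $f\in\mathcal W$ and all $i,j$,*
$$\Big\|f(XX^*)_{ij}-\frac{\delta_{ij}}p\,\mathbb E\operatorname{Tr}f(XX^*)\Big\|_2\le C\,\frac{\sqrt q}{N}\int|t\hat f(t)|\,dt ,$$
*where $C$ depends only on $K$.*

This inequality does three jobs. It shows that diagonal entries are nearly constant, it makes the fluctuations of traces negligible, and it reduces Theorem 1 to resolvents at fixed non-real points.

The surrounding ideas are known. Combining a variance bound with a dense class of test functions follows [8, 10, 11], and the Schur complement step follows [8, 10]. The use of $e^{\mathrm itM}$ follows [7]. The proof of Lemma 3(b) is the martingale argument of Baik and Silverstein [3], which we include in full.

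### Conventions and quoted results

Replacing $A$ by $A/\sigma$ and $f$ by $f(\sigma^2\,\cdot)$, we take $\sigma=1$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$. Constants $C$ do not depend on $N$. A matrix is *$\beta$-Hermitian* if it is Hermitian, and also real when $\beta=1$. For $z\notin\mathbb R$, let $r_z(x)=1/(z-x)$.

We quote three textbook results.

* **Efron–Stein inequality** [5, Theorem 3.1]. If $F,F_1,\dots,F_d$ are square-integrable functions of $d$ independent random vectors, and $F_k$ does not depend on the $k$th vector, then $\operatorname{Var}F\le\sum_k\mathbb E|F-F_k|^2$.

* **Martingale central limit theorem** [4, Theorem 35.12]. For each $N$, let $(\Delta_k)$ be real square-integrable martingale differences. Suppose that $\sum_k\mathbb E[\Delta_k^2\mid\mathcal F_{k-1}]$ tends in probability to a constant $v>0$. Suppose also that $\sum_k\mathbb E\Delta_k^2\mathbf 1_{\{|\Delta_k|>\varepsilon\}}\to0$ for all $\varepsilon>0$ (Lindeberg's condition). Then $\sum_k\Delta_k\Rightarrow\mathcal N(0,v)$.

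* **Marchenko–Pastur law** [2, Chapter 3]. Under (A), the empirical spectral distribution of $M$ converges weakly to $\mu$ in probability. The function $g(z)=\int r_z\,d\mu$ satisfies
$$1/g(z)=z+1-c-zg(z). \tag{2}$$

## 2. Quadratic forms

**Lemma 3.** *Let $\xi\in\mathbb C^d$ have independent coordinates satisfying (A), and put $\kappa_k=\mathbb E|\xi_k|^4-1-2/\beta$.*

*(a) For deterministic $H$, we have $\mathbb E|\xi^*H\xi-\operatorname{Tr}H|^2\le C\|H\|_{\rm HS}^2$. If $H$ is $\beta$-Hermitian, the left side equals*
$$\mathsf v(H)=\frac2\beta\operatorname{Tr}H^2+\sum_k\kappa_kH_{kk}^2 .$$

*(b) Let $\xi$ and $H$ depend on $N$, with $d=O(N)$. Let $H$ be random, $\beta$-Hermitian and independent of $\xi$, with $\|H\|\le C$. Suppose that $\frac1N\sum_k\mathbb E|\xi_k|^4\mathbf 1_{\{|\xi_k|>\varepsilon N^{1/4}\}}\to0$ for all $\varepsilon>0$, and that $\mathsf v(H)/N$ tends in probability to a constant $v$. Then*
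$$N^{-1/2}(\xi^*H\xi-\operatorname{Tr}H)\Rightarrow\mathcal N(0,v).$$

*Proof.* (a) The summands in
$$\xi^*H\xi-\operatorname{Tr}H=\sum_kH_{kk}(|\xi_k|^2-1)+\sum_{l<k}\big(H_{kl}\bar\xi_k\xi_l+H_{lk}\bar\xi_l\xi_k\big)$$
are orthogonal in $L^2$. A diagonal summand has second moment $|H_{kk}|^2(\mathbb E|\xi_k|^4-1)$. An off-diagonal one has second moment at most $2|H_{kl}|^2+2|H_{lk}|^2$, and exactly $\frac4\beta|H_{kl}|^2$ if $H$ is $\beta$-Hermitian.

(b) If $v=0$, use (a) and bounded convergence. Otherwise let $L$ be the strictly lower triangular part of $H$. Our variable is the sum of $\Delta_k=\Delta_k'+\Delta_k''$, where
$$\Delta_k'=N^{-1/2}H_{kk}(|\xi_k|^2-1),\qquad \Delta_k''=2N^{-1/2}\operatorname{Re}\big(\bar\xi_k(L\xi)_k\big).$$
These are martingale differences for the filtration generated by $H,\xi_1,\dots,\xi_k$.

The $\Delta_k'$ satisfy Lindeberg's condition by hypothesis. The rows of $L$ have length at most $\|H\|$, so (a) for a rank-one matrix gives $\mathbb E|(L\xi)_k|^4\le C$. Hence $\sum_k\mathbb E|\Delta_k''|^4=O(1/N)$. Thus the $\Delta''_k$, and therefore the $\Delta_k$, also satisfy Lindeberg's condition.

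With $b_k=H_{kk}\mathbb E[\xi_k|\xi_k|^2]$, the sum of the conditional variances is
$$\Gamma=\frac1N\Big(\sum_kH_{kk}^2(\mathbb E|\xi_k|^4-1)+4\operatorname{Re}(b^*L\xi)+\frac4\beta\,\xi^*L^*L\xi\Big).$$
Given $H$, its mean is $\mathsf v(H)/N$. By (a) and $\|b\|^2=O(N)$, its variance given $H$ is at most $C(\|L\|^2+\|L\|^4)/N$.

Splitting the indices into two halves gives
$$L=\begin{pmatrix}L_1&0\\H_{21}&L_2\end{pmatrix},\qquad\|L\|\le\|H\|+\max(\|L_1\|,\|L_2\|).$$
By induction we get the standard bound $\|L\|\le\lceil\log_2d\rceil\,\|H\|$. So $\Gamma\to v$ in probability, and the martingale central limit theorem applies. ∎

We use the lemma as follows. For $X$ as in Theorem 2, split off a fixed number of rows and write
$$X=\begin{pmatrix}V\\Y\end{pmatrix},\qquad S=Y^*Y .$$
For a $q\times q$ matrix $B$, put
$$\tau(B)=\frac1N\operatorname{Tr}B,\qquad Q(B)=VBV^*-\tau(B)I .$$
Let $\xi=(\sqrt N\,\overline{V_{ik}})_{i,k}$, which is independent of $Y$. For any matrix $\Theta$ of the same size as $Q(B)$,
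$$\operatorname{Tr}\big(\Theta\,Q(B)\big)=\frac1N(\xi^*H\xi-\operatorname{Tr}H),\qquad H=\Theta^{\mathsf T}\otimes B. \tag{3}$$
Take $\Theta$ to be a matrix unit and apply Lemma 3(a) conditionally on $Y$. Whenever $B$ is a bounded function of $Y$, this gives
$$\mathbb E\,Q(B)=0,\qquad\mathbb E\|Q(B)\|^2\le CN^{-2}\,\mathbb E\|B\|_{\rm HS}^2 . \tag{4}$$

## 3. Proof of Theorem 2

Write $M=XX^*$ and $U=e^{\mathrm itM}$. By Minkowski's integral inequality it suffices to prove
$$\big\|U_{ij}-\delta_{ij}\,p^{-1}\mathbb E\operatorname{Tr}U\big\|_2\le C|t|\sqrt q/N. \tag{5}$$
Taking adjoints, we may assume $t\ge0$.

**Step 1: every $2\times2$ principal block of $U$ is nearly scalar.** After permuting rows, we may consider the upper left block. Let $V$ consist of the first two rows of $X$. The first two columns of $U$ solve $\dot w=\mathrm iMw$. We build an approximate solution by replacing each form $VBV^*$ by its conditional mean $\tau(B)I_2$.

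The linear map
$$\mathcal LB=SB+\tau(B)I_q$$
on $q\times q$ matrices is self-adjoint for the inner product $\operatorname{Tr}(B_1^*B_2)$. Hence $B_t=e^{\mathrm it\mathcal L}I_q$ satisfies $\|B_t\|_{\rm HS}^2=q$. Since $B_t$ depends only on $Y$, (4) gives
$$\mathbb E\|Q(B_t)\|^2\le Cq/N^2\quad\text{for all }t. \tag{6}$$

Put $D_t=\mathrm i\int_0^tB_s\,ds$ and $a_t=1+\tau(D_t)$. Integrating $\dot B_t=\mathrm i\mathcal LB_t$ gives $B_t=a_tI_q+SD_t$. Define
$$w_t=\begin{pmatrix}a_tI_2\\ YD_tV^*\end{pmatrix}.$$
Then $X^*w_t=(a_tI_q+SD_t)V^*=B_tV^*$, so
$$Mw_t=\begin{pmatrix}VB_tV^*\\YB_tV^*\end{pmatrix},\qquad\text{while}\qquad \dot w_t=\mathrm i\begin{pmatrix}\tau(B_t)I_2\\YB_tV^*\end{pmatrix}.$$
Integrating the derivative of $s\mapsto e^{\mathrm i(t-s)M}w_s$ gives Duhamel's formula:
$$U\begin{pmatrix}I_2\\0\end{pmatrix}-w_t=\mathrm i\int_0^te^{\mathrm i(t-s)M}\begin{pmatrix}Q(B_s)\\0\end{pmatrix}ds .$$
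The exponential is unitary. So the upper left block of $U$ differs from $a_tI_2$ in norm by at most $\int_0^t\|Q(B_s)\|\,ds$. By (6), for all $i\ne j$,
$$\|U_{ij}\|_2+\|U_{ii}-U_{jj}\|_2\le Ct\sqrt q/N. \tag{7}$$

**Step 2: averaging.** Inequality (7) gives (5) for $i\neq j$. Averaging it over $j$ gives
$$\|U_{ii}-p^{-1}\operatorname{Tr}U\|_2\le Ct\sqrt q/N .$$
It remains to bound the variance of the trace. For a column $y$ of $X$,
$$\frac{d}{d\theta}\operatorname{Tr}e^{\mathrm it(M-\theta yy^*)}=-\mathrm it\,y^*e^{\mathrm it(M-\theta yy^*)}y .$$
So deleting this column changes $\operatorname{Tr}U$ by at most $t\|y\|^2$. Since $\mathbb E\|y\|^4\le Kp^2/N^2$, the Efron–Stein inequality gives $\operatorname{Var}(p^{-1}\operatorname{Tr}U)\le Kt^2q/N^2$. This proves (5). ∎

## 4. Proof of Theorem 1

From now on $X=A/\sqrt N$, and $V$ consists of its first $m$ rows. By the Cramér–Wold device, it suffices to show that for every $\beta$-Hermitian $m\times m$ matrix $\Theta$,
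$$\operatorname{Tr}\big(\Theta Z_N(f)\big)\Rightarrow\mathcal N(0,v(f)),\qquad v(f)=\frac2\beta\,\omega^2(f)\operatorname{Tr}\Theta^2+\rho^2(f)\sum_{i\le m}\kappa_4(i)\Theta_{ii}^2. \tag{8}$$
Indeed, $v(f)$ is the variance of $\operatorname{Tr}(\Theta Z)=\sum_i\Theta_{ii}Z_{ii}+2\sum_{i<j}\operatorname{Re}(\Theta_{ji}Z_{ij})$.

We first treat $f$ in the complex linear span $\mathcal R$ of the functions $r_z$, $z\notin\mathbb R$. Direct integration gives
$$\hat r_z(t)=\pm\mathrm i\,e^{-\mathrm itz}\,\mathbf 1_{\{\pm t>0\}}\qquad\text{when }\pm\operatorname{Im}z<0. \tag{9}$$
In particular, $r_z$ and $r_z^2=-\partial_zr_z$ belong to $\mathcal W$.

### Step 1: three facts about $S$

Let $\nu=\mu+(c-1)\delta_0$, a positive measure of mass $c$. The matrices $S=Y^*Y$ and $YY^*$ have the same nonzero eigenvalues. So the Marchenko–Pastur law for $YY^*$ gives, for bounded continuous $\phi$,
$$\tau(\phi(S))\to\int\phi\,d\nu\quad\text{in probability and in mean}. \tag{10}$$
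Theorem 2, applied to $Y^*$, then gives, for $\phi\in\mathcal W$,
$$\max_{k\le n}\Big\|\phi(S)_{kk}-\frac1c\int\phi\,d\nu\Big\|_2\to0. \tag{11}$$

Now fix $z\notin\mathbb R$ and put $G=(z-S)^{-1}$. The third fact is
$$\operatorname{Var}\tau(G)=o(1/N). \tag{12}$$
To prove it, let $S^{(k)}$ be $S$ with row and column $k$ deleted. This matrix does not depend on column $k$ of $Y$. The logarithmic derivative in $z$ of Cramer's rule $G_{kk}=\det(z-S^{(k)})/\det(z-S)$ gives
$$\operatorname{Tr}G-\operatorname{Tr}(z-S^{(k)})^{-1}=(G^2)_{kk}/G_{kk}.$$
By the spectral theorem, $|(G^2)_{kk}|\le|\operatorname{Im}G_{kk}|/|\operatorname{Im}z|$, so this ratio is bounded by $1/|\operatorname{Im}z|$. By (11), it converges in probability, uniformly in $k$, to the constant $\ell=\int r_z^2\,d\nu\big/\int r_z\,d\nu$. The denominator is nonzero because its imaginary part is nonzero.

The Efron–Stein inequality with $F_k=\operatorname{Tr}(z-S^{(k)})^{-1}+\ell$ therefore yields
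$$\operatorname{Var}\operatorname{Tr}G\le\sum_{k=1}^n\mathbb E\big|(G^2)_{kk}/G_{kk}-\ell\big|^2=o(N),$$
which is (12).

### Step 2: reduction to a quadratic form

The functions $r_z$ are linearly independent, so
$$Tr_z=z\,g(z)^2\,r_z$$
defines a linear map $T:\mathcal R\to\mathcal R$. It commutes with complex conjugation, so it maps real functions to real functions. We claim that
$$\mathbb E\big\|Z_N(f)-\sqrt N\,Q\big((Tf)(S)\big)\big\|\to0\qquad(f\in\mathcal R). \tag{13}$$

By linearity we may take $f=r_z$. Let $R$ be the upper left $m\times m$ block of $(z-M)^{-1}$. We have $Y^*(z-YY^*)^{-1}Y=SG=zG-I$, so the Schur complement formula reads
$$R^{-1}=zI-VV^*-VY^*(z-YY^*)^{-1}YV^*=z(I-VGV^*).$$
By (10) and (2),
$$\mathbb E\tau(G)\to\int r_z\,d\nu=g(z)+\frac{c-1}z=1-\frac1{zg(z)}. \tag{14}$$
Hence the number $g_N=\big(z-z\,\mathbb E\tau(G)\big)^{-1}$ tends to $g(z)$.

Put $P=VGV^*-\mathbb E\tau(G)\,I$. By (4) and (12),
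$$\mathbb EP=0,\qquad \mathbb E\|P\|^2=O(1/N),\qquad\mathbb E\|P-Q(G)\|^2=o(1/N).$$
Since $R^{-1}=g_N^{-1}I-zP$,
$$R=g_NI+zg_NRP=g_NI+zg_N^2P+z^2g_N^2RP^2 .$$
The last term has expected norm $O(1/N)$, because $\|R\|\le1/|\operatorname{Im}z|$. Subtracting expectations and multiplying by $\sqrt N$ gives (13).

### Step 3: the limit for real $f\in\mathcal R$

We first check two identities:
$$\int(Tf)^2\,d\nu=\omega^2(f),\qquad\int Tf\,d\nu=\sqrt c\,\rho(f). \tag{15}$$
For $z\neq w$, write $g=g(z)$ and $h=g(w)$. Using $(w-z)r_zr_w=r_z-r_w$, then (14), then (2), we get
$$\begin{aligned}(w-z)\int (Tr_z)(Tr_w)\,d\nu&=zwg^2h^2\Big(\frac1{wh}-\frac1{zg}\Big)=gh\,(zg-wh)\\&=g-h-(w-z)gh=(w-z)\Big(\int r_zr_w\,d\mu-gh\Big).\end{aligned}$$
Divide by $w-z$ and extend to $w=z$ by continuity. Bilinearity gives the first identity. The second follows by linearity from
$$\int Tr_z\,d\nu=zg^2-g=(z-c)g-1=\int(x-c)\,r_z(x)\,d\mu(x),$$
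which again uses (14) and (2).

Now put $\phi=Tf$ and $H=\Theta^{\mathsf T}\otimes\phi(S)$. By (3) and (13),
$$\operatorname{Tr}\big(\Theta Z_N(f)\big)-N^{-1/2}(\xi^*H\xi-\operatorname{Tr}H)\to0\quad\text{in probability}.$$
The matrix $H$ is $\beta$-Hermitian and independent of $\xi$, and $\|H\|\le\|\Theta\|\sup|\phi|$. Assumption (B) supplies the tail condition of Lemma 3(b). With $\kappa_{ik}=\mathbb E|A_{ik}|^4-1-2/\beta$,
$$\frac{\mathsf v(H)}N=\frac2\beta\operatorname{Tr}\Theta^2\cdot\tau\big(\phi(S)^2\big)+\sum_{i\le m}\Theta_{ii}^2\,\frac1N\sum_{k=1}^n\kappa_{ik}\big(\phi(S)_{kk}\big)^2 .$$

By (10) and (15), $\tau(\phi(S)^2)\to\omega^2(f)$ in probability. By (11) and (15), $\phi(S)_{kk}\to\rho(f)/\sqrt c$ in $L^2$, uniformly in $k$. The $\kappa_{ik}$ are bounded, and $\frac1N\sum_k\kappa_{ik}\to c\,\kappa_4(i)$. Thus $\mathsf v(H)/N\to v(f)$ in probability, and Lemma 3(b) gives (8).

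### Step 4: general $f$

The space $\mathcal R$ is dense in $\mathcal W$. To see this, note that a continuous linear functional on $\mathcal W$ has the form $f\mapsto\int\hat f(t)u(t)\,dt$ with $|u(t)|\le C(1+|t|)$. Suppose it vanishes on every $r_z$ with $|\operatorname{Im}z|=1$. By (9), the two integrable functions $e^{-|t|}u(t)\mathbf 1_{\{\pm t>0\}}$ then have zero Fourier transform. So $u=0$, and density follows from the Hahn–Banach theorem.

Taking real parts, every real $f\in\mathcal W$ is the limit in $\mathcal W$ of real functions $f_l\in\mathcal R$. By Theorem 2,
$$\sup_N\big\|\operatorname{Tr}(\Theta Z_N(f))-\operatorname{Tr}(\Theta Z_N(f_l))\big\|_2\le C\|f-f_l\|_{\mathcal W}.$$
Together with (8) for $f_l$, this gives, for every real $\lambda$,
$$\limsup_{N\to\infty}\Big|\mathbb Ee^{\mathrm i\lambda\operatorname{Tr}(\Theta Z_N(f))}-e^{-\lambda^2v(f_l)/2}\Big|\le C|\lambda|\,\|f-f_l\|_{\mathcal W}.$$
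Finally, $v(f_l)\to v(f)$, because $\sup|f-f_l|\le\|f-f_l\|_{\mathcal W}$. Letting $l\to\infty$ proves (8), and hence Theorem 1. ∎
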